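\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\mi}{\mathbf i}
\newcommand{\mr}{\mathfrak r}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\sH}{\mathsf H}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\step}[1]{\smallskip\noindent\underline{$\vartriangleright$ \textsf{#1}}}

\begin{document}

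\title[Stability of plane waves at every density]{Long time stability of plane waves of the Schr\"odinger--Poisson equation at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every plane wave of the repulsive Schr\"odinger--Poisson equation on the circle and on the square two-torus is orbitally stable in all Sobolev norms for times $\eps^{-r}$, with $r$ arbitrary, under all perturbations of Gevrey size $\eps$. There is no external parameter, and neither densities nor initial data are excluded. The same holds on the circle for the attractive equation below the Jeans threshold, and in any dimension for all linearly stable irrational densities. For small Gevrey data we also obtain almost global existence for Klein--Gordon equations on spheres for every irrational mass, and for beam equations on spheres and on $\T^2$ for every positive mass. These systems can have exact resonances. In place of a non-resonance condition, we construct by arithmetic means finite sets of frequencies that the resonances cannot leave.
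\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Birkhoff normal forms show that small smooth solutions of many Hamiltonian PDEs on compact domains stay small for times $\eps^{-r}$, whatever $r$. Such theorems come in two forms, each with an exceptional set. In the first, the equation contains a parameter, such as a mass, and a null set of its values is removed \cite{Bou96,Bam03,BG06,BDGS07,BBGI25}. In the second, the nonlinearity modulates the frequencies, and a small set of initial data is removed \cite{Bou00,BFG20a}. The theorem of Bernier, Camps, Gr\'ebert and Wang \cite{BCGW24} on the Schr\"odinger--Poisson equation is of the second kind, and its authors ask for a statement covering all small initial data.

We prove a theorem with neither kind of exception for the same equation, in a neighborhood of its plane waves instead of a neighborhood of zero. On $\T^d=(\mathbb R/2\pi\Z)^d$, with its normalized measure, consider
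\begin{equation}\tag{SP}\label{SP}
\mi\partial_t\psi=-\Delta\psi+\kappa W\psi,\qquad -\Delta W=|\psi|^2-\int|\psi|^2,\qquad\int W=0 .
\end{equation}
The sign $\kappa=1$ is repulsive; for $d=1$ this is the equation of \cite{BCGW24} up to time reversal. The sign $\kappa=-1$ is gravitational. For each density $\rho>0$ and each $k\in\Z^d$, the plane wave $\sqrt\rho\,e^{\mi(k\cdot x-|k|^2t)}$ is a solution, with linearized frequencies
\[
\sqrt{|a|^4+2\kappa\rho},\qquad a\in\Z^d\setminus\{0\}.
\]
We call $\rho$ \emph{admissible} if $1+2\kappa\rho>0$. This is no restriction for $\kappa=1$, and it is the Jeans criterion of linear stability for $\kappa=-1$.

The density is the conserved mass of the solution, so to exclude densities is to exclude initial data. Resonant densities do exist: for $\kappa=1$, $\rho=2$ and $|a|=1$, the mode $2a$ has exactly twice the frequency of the mode $a$.

Let $\mathcal M$ be $\T^d$ or the round sphere $\mathbb S^d$. Let $(e_j)$ be the basis of exponentials $e^{\mi a\cdot x}$, of degree $\nu_j=|a|$, or an orthonormal basis of spherical harmonics, of degree $\nu_j\in\mathbb N$. We fix $\sigma>0$ and $\theta\in(0,1]$, and for $z=\sum z_je_j$ we set
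\[
\|z\|_s^2=\sum_j\langle\nu_j\rangle^{2s}|z_j|^2,\qquad \|z\|_{\mathcal G}^2=\sum_je^{2\sigma\nu_j^\theta}|z_j|^2 .
\]

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume that $\kappa=1$ and $d\in\{1,2\}$, or that $\kappa=-1$ and $d=1$. Let $\mathcal I$ be a compact interval of admissible densities and let $r,s\ge1$. There exists $\eps_*>0$ such that for every $\rho_0\in\mathcal I$, $k\in\Z^d$, $\eps\in(0,\eps_*)$ and every datum satisfying
\begin{equation}\label{eq:data}
\|e^{-\mi k\cdot x}\psi(0)-\sqrt{\rho_0}\|_{\mathcal G}\le\eps,
\end{equation}
the solution of \eqref{SP} exists in $H^s$ for $|t|\le\eps^{-r}$ and satisfies, for these times,
\begin{equation}\label{eq:concl}
\inf_{\varphi\in\mathbb R}\|e^{-\mi k\cdot x}\psi(t)-\sqrt{\rho_0}\,e^{\mi\varphi}\|_s\le\eps^{1-1/r}.
\end{equation}
\end{theorem}

The threshold $\eps_*$ does not depend on $\rho_0\in\mathcal I$. Thus the theorem covers a full tubular neighborhood of the family of plane waves, and these may be large. In the remaining cases the exceptional set is at most countable.

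\begin{theorem}\label{thm:anyd}
Let $d\ge1$, $\kappa=\pm1$, and let $\mathcal I,r,s$ be as above. The conclusion of Theorem \ref{thm:main} holds for all $\rho_0\in\mathcal I$ outside a finite set of rational numbers, with $\eps_*$ depending on $\rho_0$. In particular it holds for every admissible irrational density and all $r,s$.
\end{theorem}

Recall that $x$ is \emph{not} a Liouville number if there are $c,\beta>0$ such that $|x-p/q|\ge cq^{-\beta}$ for all rationals $p/q\ne x$. This includes all rational and algebraic numbers. Gevrey regularity is used only to reach the Liouville densities and to obtain uniformity in $\rho_0$.

\begin{theorem}\label{thm:sob}
Let $(\kappa,d)$ be as in Theorem \ref{thm:main}, and let $\rho_0$ be admissible and not a Liouville number. For all $r,s\ge1$ there are $S$ and $\eps_*$ such that the conclusion of Theorem \ref{thm:main} holds at $\rho_0$ with $\|\cdot\|_S$ in place of $\|\cdot\|_{\mathcal G}$ in \eqref{eq:data}.
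\end{theorem}

The method also applies to the Klein--Gordon and beam equations
\begin{align}
\partial_t^2u-\Delta u+\mathsf mu&=f(u)\qquad\text{on }\mathbb S^d,\tag{KG}\label{KG}\\
\partial_t^2u+\Delta^2u+\mathsf mu&=f(u)\qquad\text{on }\T^d\text{ or }\mathbb S^d,\tag{B}\label{B}
\end{align}
where $u$ is real, $\mathsf m>0$, $f\in C^\infty(\mathbb R;\mathbb R)$ and $f(0)=f'(0)=0$. Here the existence of the solution for long times is part of the conclusion.

\begin{theorem}\label{thm:kg}
Consider \eqref{KG} or \eqref{B} with $d\ge1$ and $\mathsf m$ irrational, or \eqref{B} on $\T^2$ or $\mathbb S^d$ with any $\mathsf m>0$. For all $r,s\ge1$ and $\eps$ small enough, every solution with $\|u(0)\|_{\mathcal G}+\|\partial_tu(0)\|_{\mathcal G}\le\eps$ exists for $|t|\le\eps^{-r}$ and satisfies $\|u(t)\|_s+\|\partial_tu(t)\|_s\le\eps^{1-1/r}$ for these times.
\end{theorem}

These results have limits. We lose an arbitrarily small power of $\eps$, and the time is not the exponential time of \cite{BCGW24}. The constants are not uniform as $\rho_0\to0$, so the question of all data near zero is not settled here. Neither are the rational values left out by Theorems \ref{thm:anyd} and \ref{thm:kg}; Remark \ref{rem:pell} shows the obstruction.

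\subsection{Related results}
Conservation laws give orbital stability of plane waves in the energy norm (see \cite{GR23} for Hartree equations), but they do not control higher norms. For the cubic Schr\"odinger equation on $\T^d$, Faou, Gauckler and Lubich \cite{FGL13} proved the stability of plane waves in high Sobolev norms for times $\eps^{-r}$ and almost every density. We use their elimination of the zero mode.

Almost global existence for \eqref{KG} and almost every mass is proved in \cite{Bam03,BG06} in dimension one and in \cite{BDGS07} on spheres. Bambusi, Bernier, Gr\'ebert and Imekraz \cite{BBGI25} extended it to all compact manifolds. Sub-exponential times for the beam equation on the circle are obtained in \cite{FM23,YL26}, again after excluding parameters. From \cite{BFG20b,BBGI25} we borrow the idea of keeping one norm small while a higher one is allowed to grow.

All these works bound the non-trivial small divisors from below. Such a bound is false at a resonant value of the parameter, and the exceptional sets come from measure estimates. Recently Xue \cite{Xue26} verified non-resonance at explicit masses, for a construction of quasi-periodic solutions, by forming an integer polynomial and applying a transcendence measure for $\pi$. A similar polynomial appears in Lemma \ref{lem:mu}. Our arguments must in addition handle the case in which it vanishes.

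Without parameters, the results of \cite{Bou00,BFG20a,BCGW24} and the invariant tori of \cite{BP26} concern selected data, while \cite{Bam99} uses convexity to obtain stability in the energy topology near finite dimensional tori. We know of no earlier published theorem giving times $\eps^{-r}$, for all $r$, in high Sobolev norms, for all data and every value of the parameter, unless the equation is integrable.

On the arithmetic side, sorting exact resonances by the square class of the frequencies is Kartashova's $q$-class method \cite{Kar09}. Lemma \ref{lem:irr} is an argument of Runge type. Reducing a recurrence sequence to its negative terms modulo a suitable integer is a device used by Cohn \cite{Coh64} for square Fibonacci numbers.

\subsection{Proof strategy and paper outline}
In Section \ref{sec:setting} we write the three equations as Hamiltonian systems with frequencies $\omega_n=\sqrt{n^2+m}$, $n\in\mathbb N$.

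We do not try to control the low modes, whose dynamics may be resonant; energy conservation is enough for them. The high modes start smaller than any power of $\eps$. They can then be excited only by monomials that create one or two of them out of low modes. Hence it suffices to find a finite set $\cL$ of low frequencies for which these particular monomials are non-resonant. We call such a set closed.

Section \ref{sec:arith} constructs closed sets and is the core of the paper. If a very small divisor occurs, all relevant small divisors come from exact resonances at a single algebraic number $\mu$ close to $m$. These split according to the square class of $n^2+\mu$, and it is enough to find a large gap in each class. For irrational $\mu$ the classes are sparse. For rational $\mu$ a class is the set of solutions of a Pell equation, and it is either sparse or periodic on a logarithmic scale. In the periodic case we find a gap in one place and translate it to high frequency. In dimension two this gap comes from the fact that a negative integer fails to be a sum of two squares for a congruence reason.

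Section \ref{sec:nf} removes the monomials that create high modes, Section \ref{sec:high} controls the dynamics, and Section \ref{sec:proofs} chooses the parameters.

\subsection{Notations}
We write $\mathbb N=\{0,1,\dots\}$ and $\langle z,z'\rangle=\operatorname{Re}\int z\overline{z'}$. Gradients refer to this real scalar product. The projection on the modes with $\nu_j\le\Lambda$ is $\Pi_\Lambda$, and $\mathbb B(\delta)$ is the ball $\|z\|_s<\delta$. We set $z_{j,1}=z_j$ and $z_{j,-1}=\overline{z_j}$. The letters $c,C$ denote positive constants that may change from line to line. It suffices to prove the theorems for integers $r\ge1$ and $s\ge d+1$, which we fix.

\section{Functional setting and polynomials}\label{sec:setting}

\subsection{A class of Hamiltonian systems}
Let $X^s$ be the closed complex span in $H^s(\mathcal M)$ of some of the $e_j$. We are given a set $\cN\subset\mathbb N$ and, for each of these modes, an integer $n_j\in\cN$ with
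\begin{equation}\label{eq:nnu}
\nu_j\le n_j\le C\langle\nu_j\rangle^2 .
\end{equation}
Let $I\subset\mathbb R\setminus\{0\}$ be a compact interval, possibly a point, such that $n^2+m>0$ for all $n\in\cN$ and $m\in I$. We set
\[
\omega_n=\omega_n(m)=\sqrt{n^2+m},\qquad\Omega e_j=\omega_{n_j}e_j,\qquad H_2(z)=\tfrac12\langle\Omega z,z\rangle,
\]
and consider
\begin{equation}\label{eq:abs}
\mi\partial_tz=\Omega z+\nabla P(z),
\end{equation}
where $P$ may depend on $m$. A monomial $z_{j_1,\delta_1}\cdots z_{j_k,\delta_k}$ is \emph{polygonal} if each $\nu_{j_i}$ is at most the sum of the other degrees. We assume that, for some $\delta_0>0$ and uniformly in $m\in I$:
\begin{itemize}
\item[(H1)] $P$ is real and vanishes to order three at $0$, and $\nabla P$ is a $C^\infty$ map from $\mathbb B(\delta_0)\subset X^s$ to $X^s$ with bounded derivatives of every order.
\item[(H2)] The Taylor polynomials of $P$ contain only polygonal monomials.
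\item[(H3)] For every integer $S\ge s$, a solution with $z(0)\in X^S$ that stays in $\mathbb B(\delta_0)$ on $[0,T]$ belongs to $C([0,T];X^S)$ and satisfies
\[
\|z(t)\|_S\le C_S(1+t)^S(1+\|z(0)\|_S).
\]
\end{itemize}
By (H1), equation \eqref{eq:abs} is locally well posed, and a solution can be continued as long as it stays in $\mathbb B(\delta_0/2)$. The energy $H_2+P$ is conserved along solutions in $X^{s+2}$.

\subsection{The Schr\"odinger--Poisson equation}\label{sec:SP}
Let $G$ be the inverse of $-\Delta$ on functions of zero mean, with $G1=0$. Then \eqref{SP} reads $\mi\partial_t\psi=\nabla\mathcal H(\psi)$ with
\[
\mathcal H(\psi)=\tfrac12\|\nabla\psi\|_0^2+\tfrac\kappa4\langle|\psi|^2,G|\psi|^2\rangle .
\]
Let $\rho=\|\psi\|_0^2$ range in a compact interval of admissible densities, and put $m=2\kappa\rho$. As long as the mean of $\psi$ is not zero, write
\begin{equation}\label{eq:red}
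\psi=e^{\mi\varphi}(\alpha+v),\qquad\int v=0,\qquad\alpha=\alpha(v)=\sqrt{\rho-\|v\|_0^2}.
\end{equation}
Let $\Gamma=\nabla\mathcal H(\alpha+v)$. Separating the mean from the rest gives
\[
\alpha\dot\varphi=-\operatorname{Re}\int\Gamma,\qquad\mi\partial_tv=\dot\varphi\,v+\Gamma-\int\Gamma .
\]
Since $\nabla\alpha=-v/\alpha$, this says that $\mi\partial_tv=\nabla\mathcal K(v)$, where $\mathcal K(v)=\mathcal H(\alpha(v)+v)$. With $v=v_1+\mi v_2$ and $v_1,v_2$ real,
\begin{align*}
\mathcal K(v)={}&\tfrac12\langle(-\Delta+mG)v_1,v_1\rangle+\tfrac12\langle-\Delta v_2,v_2\rangle\\
&+\kappa\Big(\alpha\langle v_1,G|v|^2\rangle-\|v\|_0^2\langle v_1,Gv_1\rangle+\tfrac14\langle|v|^2,G|v|^2\rangle\Big).
\end{align*}
Let $n=|a|^2$, and let $B$ be the Fourier multiplier $(\omega_n/n)^{1/2}$ on functions of zero mean. The map
\[
z=Bv_1+\mi B^{-1}v_2
\]
is symplectic. It is an isomorphism of each Sobolev and Gevrey space, uniformly in $\rho$. It turns the first line of $\mathcal K$ into $H_2$, and we call $P$ the second line. We obtain \eqref{eq:abs} with $\cN=\{|a|^2:a\in\Z^d\setminus\{0\}\}$.

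Hypothesis (H1) holds because $H^s$ is an algebra and $\alpha$ is analytic near $0$. Hypothesis (H2) holds because every monomial has zero momentum.

For (H3), note that $W$ is real, so the term $W\partial^\beta\psi$ does not contribute to $\frac{d}{dt}\|\partial^\beta\psi\|_0^2$. For $|\beta|\le S$, Moser's commutator estimate gives
\[
\|\partial^\beta(W\psi)-W\partial^\beta\psi\|_0\le C\big(\|\nabla W\|_{L^\infty}\|\psi\|_{S-1}+\|W\|_S\|\psi\|_{L^\infty}\big)\le C\|\psi\|_s^2\|\psi\|_{S-1}.
\]
So, while $\|\psi\|_s$ is bounded, we have $\|\psi(t)\|_S\le C\|\psi(0)\|_S+C\int_0^t\|\psi\|_{S-1}$. Induction on $S$ proves (H3).

\subsection{The Klein--Gordon and beam equations}\label{sec:KG}
Let $\Theta=(-\Delta+\mathsf m)^{1/2}$ for \eqref{KG} and $\Theta=(\Delta^2+\mathsf m)^{1/2}$ for \eqref{B}. Let $F$ be the primitive of $f$ vanishing at $0$. The variable $z=\Theta^{1/2}u+\mi\Theta^{-1/2}\partial_tu$ solves
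\[
\mi\partial_tz=\Theta z+\nabla P(z),\qquad P(z)=-\int F(\Theta^{-1/2}\operatorname{Re}z).
\]
For \eqref{B} this is \eqref{eq:abs} with $m=\mathsf m$ and $n_j$ the eigenvalue of $-\Delta$. Thus $n_j=\nu_j^2$ on $\T^d$ and $n_j=\nu_j(\nu_j+d-1)$ on $\mathbb S^d$. For \eqref{KG} with irrational $\mathsf m$ we have $2\Theta=\Omega$, with
\[
n_j=2\nu_j+d-1,\qquad m=4\mathsf m-(d-1)^2\notin\Q,
\]
so we obtain \eqref{eq:abs} after rescaling time by a factor $2$.

Hypothesis (H1) is the smoothness of $u\mapsto f(u)$ on Sobolev algebras. Hypothesis (H2) holds because a product of eigenfunctions contains no mode whose degree exceeds the sum of their degrees. Finally, $\Theta^{-1/2}$ gains at least half a derivative. The tame estimate for $f(u)$ therefore gives $\|\nabla P(z)\|_S\le C_S\|z\|_{S-1}$ on $\mathbb B(\delta_0)$ for $S>s$. Duhamel's formula and induction on $S$ give (H3).

\subsection{Polynomials}
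Let $E=\Pi_\Lambda X^s$, a space of finite dimension. For $k\ge3$, let $\cP_k$ be the space of real homogeneous polynomials of degree $k$ on $E$ that contain only polygonal monomials, with the norm
\[
\|Q\|=\sup_{\|z\|_s\le1}\|\nabla Q(z)\|_s .
\]
By polarization, the derivatives of $\nabla Q$ are bounded on the unit ball by $C_k\|Q\|$. We set $\{Q,Q'\}=\langle\nabla Q,-\mi\nabla Q'\rangle$, which is the derivative of $Q$ along the flow of $\mi\partial_tz=\nabla Q'(z)$.

\begin{lemma}\label{lem:bracket}
If $Q\in\cP_k$ and $Q'\in\cP_{k'}$, then $\{Q,Q'\}\in\cP_{k+k'-2}$ and $\|\{Q,Q'\}\|\le C\|Q\|\|Q'\|$, where $C$ depends only on $k,k'$.
\end{lemma}
\begin{proof}
The bound follows from $\nabla\{Q,Q'\}=\mathrm d\nabla Q(-\mi\nabla Q')+\mathrm d\nabla Q'(\mi\nabla Q)$. A monomial of the bracket is the product of two polygonal monomials, with one factor of the same degree $\nu$ deleted from each. In each of the two, $\nu$ is at most the sum of the remaining degrees. Hence the product is polygonal.
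\end{proof}

\section{Closed sets of frequencies}\label{sec:arith}

In this section we fix $\cN$, $I$ and an integer $\mr\ge3$. Unless we say otherwise, the constants and the meaning of ``large'' depend only on these data.

\subsection{The result}

\begin{definition}
A \emph{divisor} is a function $\cD(m)=\sum_{i=1}^k\delta_i\omega_{n_i}(m)$ with $k\le\mr$, $\delta_i=\pm1$ and $n_i\in\cN$. It \emph{leaves} a set $\cL\subset\cN$ if $\{i:n_i\notin\cL\}$ has one or two elements and $\delta_i=1$ for these $i$. The set $\cL$ is \emph{$\gamma$-closed at $m$} if $|\cD(m)|\ge\gamma$ for every divisor that leaves $\cL$. It \emph{lies between $L$ and $N$} if $\cN\cap[0,L]\subset\cL\subset[0,N]$.
\end{definition}

Nothing is required of the divisors whose indices all belong to $\cL$. We single out two situations.
\begin{itemize}
\item[(A)] $I\subset(0,\infty)$, and every element of $\cN$ is a sum of two squares.
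\item[(A$'$)] $\cN\subset\{l(l+l_0):l\in\mathbb N\}$ for some $l_0\in\mathbb N$, and either $l_0=0$ or $I\subset(0,\infty)$.
\end{itemize}

\begin{theorem}\label{thm:closed}
There exist $C_0>0$ and a finite set $\cF\subset\Q$, empty under \textup{(A)} or \textup{(A$'$)}, with the following properties.
\begin{itemize}
\item[(i)] Let $\eta>0$, let $L$ be large in terms of $\eta$, and let $N=\exp(L^\eta)$. For every $m\in I$ with $\operatorname{dist}(m,\cF)>1/L$, some set lying between $L$ and $N$ is $N^{-C_0}$-closed at $m$.
\item[(ii)] If $m\in I\setminus\cF$ is not a Liouville number, there is $K=K(m)\ge1$ such that the same conclusion holds with $N=L^K$, for all $L$ large in terms of $m$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:pell}
In general $\cF$ cannot be empty. For $\cN=\mathbb N$ and $m=1$, the Pell sequence $n_j=1,7,41,239,\dots$ satisfies $\omega_{n_{j+1}}+\omega_{n_{j-1}}=6\omega_{n_j}$. So no finite set containing $1$ and $7$ is closed when $\mr\ge8$. The sign in \textup{(A)} also matters. For $m=-4/5$, the Fibonacci numbers $n_j=1,2,5,13,\dots$ of odd index are sums of two squares and satisfy $\omega_{n_{j+1}}+\omega_{n_{j-1}}=3\omega_{n_j}$.
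\end{remark}

Let $I'$ be a compact interval containing $I$ in its interior, such that $\mu\ne0$ and $n^2+\mu>0$ for all $\mu\in I'$ and $n\in\cN$. Fix an integer $n_*\ge4$ with $n_*^2>4|\mu|$ on $I'$, and set $R=2\mr$. For real $Y\ge n_*$ and a parameter in $I'$, we have $\frac34Y\le\omega_Y\le\frac54Y$. Hence
\begin{equation}\label{eq:far}
Y\ge n_*,\quad n>RY\qquad\Longrightarrow\qquad\omega_n\ge\mr\,\omega_Y+1 .
\end{equation}
In particular, a divisor that leaves a set $\cL\subset[0,Y]$ and has an index larger than $RY$ is at least $1$. Also, every divisor is $C$-Lipschitz on $I'$.

\subsection{Reduction to one algebraic number}
We say that an algebraic number $\mu$ has \emph{size} at most $\sH$ if its conjugates have modulus at most $\sH$ and $q\mu$ is an algebraic integer for some integer $1\le q\le\sH$. We shall use Liouville's inequality: a nonzero algebraic integer of degree at most $g$, whose conjugates have modulus at most $B\ge1$, has modulus at least $B^{-g}$.

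\begin{lemma}\label{lem:mu}
There are $C_0,C_1\ge1$ with the following property. Let $L$ be large, $N\ge L$, $m\in I$ and $\gamma=N^{-C_0}$. Suppose that $\cN\cap[0,L]$ is not $\gamma$-closed at $m$. Then there is an algebraic number $\mu\in I'$, of degree at most $2^\mr$ and size at most $\sH=L^{C_1}$, such that $|m-\mu|\le1/N$ and every divisor with indices at most $RN$ satisfies
\[
\cD(\mu)\ne0\quad\Longrightarrow\quad|\cD(m)|\ge\gamma .
\]
\end{lemma}
\begin{proof}
The constants $C$ and $C_1$ below do not depend on $C_0$, which is chosen last.

Some divisor leaving $\cN\cap[0,L]$ has modulus less than $\gamma$ at $m$. By \eqref{eq:far}, its indices are at most $RL$. Collect its terms as $\sum_{i=1}^kc_i\omega_{n_i}$, with distinct $n_i$ and nonzero integers $c_i$. We have $k\ge1$, since the indices larger than $L$ cannot cancel. The product
\[
\mathsf Q(X)=\prod_{\varsigma\in\{-1,1\}^k}\ \sum_{i=1}^k\varsigma_ic_i\sqrt{n_i^2+X}
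\]
is even in each square root. It is therefore a polynomial in $\Z[X]$, of degree at most $2^\mr$, with coefficients bounded by $L^C$. No factor vanishes identically, because only the square root with the least $n_i$ has an unbounded derivative as $X\downarrow-\min n_i^2$. The factors are analytic, so $\mathsf Q\ne0$.

For $C_0$ large we have $|\mathsf Q(m)|\le\gamma L^C\le\gamma^{1/2}<1$. The leading coefficient of $\mathsf Q$ is a nonzero integer, so $\mathsf Q$ has a root $\mu$ with
\begin{equation}\label{eq:close}
|m-\mu|\le N^{-C_0/2^{\mr+1}}.
\end{equation}
This root has size at most $\sH=L^{C_1}$, with $q$ the modulus of the leading coefficient. The algebraic integer $q(\mu-\bar\mu)$ has degree at most $4^\mr$, conjugates bounded by $2\sH^2$, and modulus at most $2\sH|m-\mu|$. For $C_0$ large it vanishes by Liouville's inequality. Hence $\mu$ is real and lies in $I'$.

If $\cD$ has indices at most $RN$, then $q\cD(\mu)$ is an algebraic integer of degree at most $4^\mr$, with conjugates bounded by $N^C$. So $\cD(\mu)\ne0$ implies $|\cD(\mu)|\ge N^{-C}$. Since $|\cD(m)-\cD(\mu)|\le C|m-\mu|$, we conclude by \eqref{eq:close}, for $C_0$ large.
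\end{proof}

Until the end of Section \ref{sec:rat}, the frequencies are evaluated at an algebraic $\mu\in I'$, and $\mathbb K=\Q(\mu)$. On $\{n\in\mathbb N:n^2+\mu>0\}$, the relation $\omega_n\omega_{n'}\in\mathbb K$ is an equivalence relation. We call its equivalence classes simply \emph{classes}. A real number $Y\ge n_*$ is a \emph{gap} of the class $\cC$ if
\[
\cC\cap\cN\cap(Y,RY]=\emptyset .
\]

\begin{lemma}\label{lem:gap}
If every class has a gap in $[L,N]$, there is a set $\cL$ lying between $L$ and $N$ such that no divisor leaving $\cL$ vanishes at $\mu$.
\end{lemma}
\begin{proof}
Choose a gap $Y_\cC\in[L,N]$ for each class, and let $\cL=\bigcup_\cC\big(\cC\cap\cN\cap[0,Y_\cC]\big)$. Suppose that $\cD$ leaves $\cL$ and that $\cD(\mu)=0$. Say $n_1\notin\cL$, and let $\cC$ be its class.

Multiply the relation by $\omega_{n_1}$ and take the trace down to $\mathbb K$ from the field generated over $\mathbb K$ by the $\omega_{n_i}$. Each $\omega_{n_1}\omega_{n_i}$ is a square root of an element of $\mathbb K$, so its trace is zero unless $n_i\in\cC$. Therefore $\sum_{n_i\in\cC}\delta_i\omega_{n_i}=0$. In this sum $n_1>RY_\cC$, and the terms with a minus sign have index at most $Y_\cC$. This contradicts \eqref{eq:far}.
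\end{proof}

\subsection{The irrational case}

\begin{lemma}\label{lem:irr}
Let $\mu$ have degree $g\ge2$ and size at most $\sH$, with $\sH$ large, and let $Y=\sH^6$. Then each class has at most $2^g$ elements in $[Y,Y^2]$.
\end{lemma}
\begin{proof}
Let $\iota_1,\dots,\iota_g$ be the complex embeddings of $\mathbb K$, and let $\mu_i=\iota_i(\mu)$. For $n\ge Y$, set $\omega_{n,i}=n\sqrt{1+\mu_i/n^2}$, with the principal branch. Fix an element $n_0\in[Y,Y^2]$ of the class. Every element $n\in[Y,Y^2]$ of the class defines $g$ signs by
\[
\iota_i(\omega_n\omega_{n_0})=\varsigma_i(n)\,\omega_{n,i}\,\omega_{n_0,i}.
\]
Suppose that two such elements $n<n'$ have the same signs. Multiplying their relations and dividing by $n_0^2+\mu_i$, we get $\iota_i(\omega_n\omega_{n'})=\omega_{n,i}\omega_{n',i}$ for all $i$.

Let $\xi=\omega_n\omega_{n'}-nn'\in\mathbb K$, so that $q\xi$ is an algebraic integer. Since $n'/n^3\le1/Y$, Taylor's formula gives
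\[
\xi_i:=\iota_i(\xi)=\frac{\mu_i}2\Big(\frac{n'}n+\frac n{n'}\Big)+O(\sH^2/Y).
\]
The numbers $q^2(\xi_i\mu_j-\xi_j\mu_i)$ are algebraic integers, and their family is stable under conjugation. They are all $O(\sH^5/Y)=O(1/\sH)$, so they vanish. Thus all the conjugates of $\xi/\mu$ are equal, that is, $\xi=b\mu$ with $b\in\Q$. Now $(nn'+b\mu)^2=(n^2+\mu)(n'^2+\mu)$ reduces to
\[
(b^2-1)\mu=n^2+n'^2-2b\,nn' .
\]
As $\mu$ is irrational, $b=\pm1$ and $n^2+n'^2=\pm2nn'$. This is impossible for $0<n<n'$.
\end{proof}

\subsection{The rational case}\label{sec:rat}
Let $\mu=p/q$ in lowest terms, with $q\ge1$, and let $\tau$ be the number of positive integers dividing $pq$. For each $n$ we write
\[
q^2\omega_n^2=q(qn^2+p)=Dw^2,\qquad D\text{ squarefree},\quad w\in\mathbb N .
\]
The classes are the level sets of $D$.

Fix a class $\cC$ with $D>1$, and denote by $x\mapsto x^*$ the conjugation of $\Q(\sqrt D)$. We set
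\[
n(x)=\tfrac12(x-\mu/x),\qquad\cX=\{x\in\Q(\sqrt D):x>0,\ xx^*=-\mu,\ n(x)\in\Z\}.
\]
For $n\in\cC$, the number $x_n=n+\omega_n$ belongs to $\cX$, and $n(x_n)=n$. It increases with $n$, and $n\le x_n\le3n$ for $n\ge n_*$. Conversely, if $x\in\cX$ and $x^2>|\mu|$, then $n=n(x)$ and $x-n=\frac12(x+\mu/x)$ are positive. The latter lies in $\sqrt D\,\Q$ and has square $n^2+\mu$, so $n\in\cC$ and $x=x_n$.

\begin{lemma}\label{lem:period}
If $\cC$ has more than $\tau$ elements in $(L,Y]$, where $L\ge n_*$, there is $\lambda\in(1,3Y/L]$ such that $\lambda+\lambda^{-1}\in\Z$ and $\lambda\cX=\cX$.
\end{lemma}
\begin{proof}
The numbers $qx_n=qn+w\sqrt D$ are algebraic integers of norm $-pq$. A quadratic field has at most $\tau$ ideals of norm $|p|q$. So two elements $n<n'$ of $\cC\cap(L,Y]$ give the same ideal. Then $\lambda=x_{n'}/x_n\in(1,3Y/L]$ is a unit of norm $1$, and $b=\lambda+\lambda^{-1}$ is an integer.

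For all $x>0$, a direct expansion gives
\begin{equation}\label{eq:conic}
n(x)^2+n(\lambda^{\pm1}x)^2-b\,n(x)\,n(\lambda^{\pm1}x)=\tfrac14\mu(b^2-4).
\end{equation}
Taking $x=x_n$ and the sign $+$ shows that the right side is an integer. Now let $x\in\cX$ be arbitrary. Then $\lambda^{\pm1}x$ is positive and has norm $-\mu$, so $n(\lambda^{\pm1}x)$ is half its trace and is rational. By \eqref{eq:conic} it is a root of a monic polynomial with integer coefficients, hence an integer. Thus $\lambda^{\pm1}\cX\subset\cX$.
\end{proof}

\begin{lemma}\label{lem:neg}
For every integer $n<0$ there is $M_n\ge1$ such that no integer congruent to $n$ modulo $M_n$ is a sum of two squares.
\end{lemma}
\begin{proof}
If a prime $\ell\equiv3\pmod4$ divides $n$ to an odd power $e$, take $M_n=\ell^{e+1}$. Otherwise $n=2^en'$ with $n'\equiv3\pmod4$, because $n$ is negative. Take $M_n=2^{e+2}$, and recall that the odd part of a nonzero sum of two squares is $1$ modulo $4$.
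\end{proof}

Case (A) below uses nothing more. For the other cases we use two classical theorems. Let $\mathsf Q\in\Z[X]$ have simple roots. If $\deg\mathsf Q=6$, the equation $y^2=\mathsf Q(x)$ has finitely many rational solutions (Faltings \cite{Fal83}). If $\deg\mathsf Q\ge3$, it has finitely many integer solutions (Siegel \cite{Sie26}).

\begin{proposition}\label{prop:rat}
There exist $C>0$ and a finite set $\cF\subset\Q$, empty under \textup{(A)} or \textup{(A$'$)}, such that for $L$ large and $\mu=p/q\in I'\setminus\cF$, every class has a gap in $[L,\,|p|+e^{C\tau}L]$.
\end{proposition}
\begin{proof}
\step{(1) Reduction to a periodic class.}
If $D=1$, then $(w-qn)(w+qn)=pq$ forces $n\le|p|$, so $\max(L,|p|)$ is a gap.

Let $D>1$. If one of the numbers $R^jL$, $0\le j\le\tau$, is a gap, we are done. Otherwise $\cC$ has at least $\tau+1$ elements in $(L,R^{\tau+1}L]$, and Lemma \ref{lem:period} provides a period $\lambda\le3R^{\tau+1}$. It then suffices to find $x_0\in(0,C]$ and an integer $1\le h\le C$ such that, with $J=(x_0,3Rx_0]$,
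\begin{equation}\label{eq:window}
x_n\notin\lambda^{hj}J\qquad\text{for all }n\in\cC\cap\cN\text{ and }j\ge0 .
\end{equation}
Indeed, some $Y=\lambda^{hj}x_0$ lies in $[L,\lambda^hL]$, and $\lambda^h\le e^{C\tau}$. If $n\in\cC\cap\cN\cap(Y,RY]$, then $x_n\in(Y,3RY]=\lambda^{hj}J$, which is excluded. So $Y$ is a gap.

\step{(2) Case (A).}
Here $\mu>0$. Take $x_0=\sqrt\mu/(4R)$. For $x\in\cX\cap J$, we have $-2R\sqrt\mu\le n(x)<0$. Let $M$ be the product of the moduli $M_n$ of Lemma \ref{lem:neg} over $-Rn_*\le n<0$, and let $h$ be the order of the group $\mathrm{SL}_2(\Z/M\Z)$. Neither depends on $\mu$.

For $x\in\cX$, the integers $u_j=n(\lambda^jx)$ satisfy $u_{j+1}=(\lambda+\lambda^{-1})u_j-u_{j-1}$. The matrix of this recurrence lies in $\mathrm{SL}_2(\Z)$, so $u_{hj}\equiv u_0\pmod M$. If $n\in\cC$ and $x_n\in\lambda^{hj}J$, then $x=\lambda^{-hj}x_n$ belongs to $\cX\cap J$, and $n\equiv n(x)\pmod M$. Hence $n$ is not a sum of two squares, and $n\notin\cN$. This proves \eqref{eq:window}, with $\cF=\emptyset$.

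\step{(3) The general case.}
Let $\cF$ be the set of rationals $\mu$ for which $\prod_{i=1}^6(n_i^2+\mu)$ is a rational square for some distinct integers $n_1,\dots,n_6\in[n_*,(9R)^6n_*]$. It is finite by Faltings' theorem.

If $\mu\notin\cF$, then $\cC$ has at most five elements in this range. So it misses $(Y,9RY]$ for some $Y=(9R)^jn_*$ with $0\le j\le5$. Take $x_0=3Y$ and $h=1$. An element of $\cX\cap J$ would be $x_n$ for some $n\in\cC\cap(Y,9RY]$, so $\cX\cap J=\emptyset$. Since $\lambda\cX=\cX$, this gives \eqref{eq:window}.

\step{(4) Case (A$'$).}
It remains to treat the finitely many $\mu\in\cF\cap I'$ of Step (3), so ``large'' may now depend on $\mu$. Suppose that $n_*\le n<n'\le Rn$ lie in the same class. The number
\[
n'\omega_n-n\omega_{n'}=\frac{\mu(n'^2-n^2)}{n'\omega_n+n\omega_{n'}}
\]
is a nonzero element of $q^{-1}\sqrt D\,\Z$, of modulus at most $|\mu|R$. Hence $D\le p^2R^2$.

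For each of these finitely many $D$, an element $n=l(l+l_0)$ of $\cC\cap\cN$ gives an integer solution of
\[
(Dw)^2=Dq^2\big(l^2(l+l_0)^2+\mu\big).
\]
The quartic on the right has a multiple root only if $\mu=0$ or $\mu=-l_0^4/16$, and (A$'$) excludes both. By Siegel's theorem there are finitely many such $n$. Thus, for $L$ large, no class contains two elements $n<n'\le Rn$ of $\cN\cap[L,\infty)$. Then either $L$ is a gap, or the least element of $\cC\cap\cN\cap(L,RL]$ is one.
\end{proof}

\subsection{Proof of Theorem \ref{thm:closed}}
Let $C_0,C_1$ be given by Lemma \ref{lem:mu} and $\cF$ by Proposition \ref{prop:rat}. If $\cN\cap[0,L]$ is $N^{-C_0}$-closed at $m$, there is nothing to prove. Otherwise Lemma \ref{lem:mu} provides $\mu$, of size at most $\sH=L^{C_1}$.

It is enough to show that every class has a gap in $[L,N]$. Indeed, let $\cL$ be given by Lemma \ref{lem:gap}. A divisor leaving $\cL$ either has an index larger than $RN$, and is then at least $1$ at $m$, or has modulus at least $N^{-C_0}$ at $m$ by Lemma \ref{lem:mu}.

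If $\mu$ is irrational, of degree $g\le2^\mr$, Lemma \ref{lem:irr} shows that one of the numbers $R^j\sH^6$, $0\le j\le2^g$, is a gap. It lies in $[L,\sH^{12}]$. This suffices in case (i), and in case (ii) if $K\ge12C_1$.

Let $\mu=p/q$ be rational, so that $q\le\sH$ and $|p|\le C\sH$. In case (i), $\mu\notin\cF$ because $|m-\mu|\le1/L$. The bound $\tau\le C_\beta(|p|q)^\beta$, valid for every $\beta>0$, gives $\tau\le L^{\eta/2}$ for $L$ large. Hence $|p|+e^{C\tau}L\le N$, and Proposition \ref{prop:rat} applies.

In case (ii), we have $|m-p/q|\le L^{-K}$ with $q\le L^{C_1}$. Since $m$ is not a Liouville number, this forces $\mu=m$ when $K$ and $L$ are large. Then $p$ and $\tau$ do not depend on $L$, and Proposition \ref{prop:rat} applies again.\qed

\section{Partial normal form}\label{sec:nf}

Let $0<\gamma\le1$, and let $\cL$ be $\gamma$-closed at $m$. We work on $E=\Pi_\Lambda X^s$. The constants of this section do not depend on $\Lambda$, $\gamma$, $\cL$ or $m$.

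A mode is \emph{low} if $n_j\in\cL$ and \emph{high} otherwise, and we write $z=z^\lo+z^\hi$. Let $\nu_*>0$ be a lower bound for the degrees of the high modes. A monomial has \emph{type} $(h,h')$ if it has $h$ high factors $z_j$ and $h'$ high factors $\overline{z_j}$. It is a \emph{source} if its type is $(1,0)$, $(0,1)$, $(2,0)$ or $(0,2)$. We denote by $Q^\flat$ the part of $Q$ made of sources, and by $Q^\sharp$ the part with $h+h'\ge3$.

\begin{lemma}\label{lem:hom}
Let $Q\in\cP_k$ with $3\le k\le\mr$. Then $\|Q^\flat\|+\|Q^\sharp\|\le C\|Q\|$. Moreover, there is $\chi\in\cP_k$, made of sources, such that
\[
\{H_2,\chi\}=-Q^\flat,\qquad\|\chi\|\le C\gamma^{-1}\|Q\| .
\]
\end{lemma}
\begin{proof}
The function $Q(z^\lo+\zeta z^\hi)$ is a real polynomial of degree at most $\mr$ in $\zeta\in\mathbb C\simeq\mathbb R^2$. Its coefficient of $\zeta^h\bar\zeta^{h'}$ is the part of type $(h,h')$. By interpolation, $Q^\flat$ and $Q^\sharp$ are fixed real linear combinations of its values at finitely many points with $|\zeta|\le1$. Each of these values is a polynomial in $z$ of norm at most $\|Q\|$. This proves the first bound.

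To solve the equation we use the kernel of Bohr's inequality. Define $\beta$ through its Fourier transform $\hat\beta(\xi)=\int\beta(t)e^{-\mi t\xi}\,\mathrm dt$, by $\hat\beta(\xi)=\mi/\xi$ for $|\xi|\ge1$ and $\hat\beta(\xi)=\mi\xi$ for $|\xi|\le1$. Then $\beta$ is real, and it is integrable because $\hat\beta\in H^1(\mathbb R)$. Set
\[
\chi(z)=\int_{\mathbb R}\beta(\gamma t)\,Q^\flat(e^{-\mi t\Omega}z)\,\mathrm dt .
\]
Since $e^{-\mi t\Omega}$ is an isometry for every $\|\cdot\|_s$, we have $\|\chi\|\le\gamma^{-1}\|\beta\|_{L^1}\|Q^\flat\|$.

The flow $e^{-\mi t\Omega}$ multiplies a monomial by $e^{-\mi t\cD}$, where $\cD=\sum_i\delta_i\omega_{n_{j_i}}$, and the bracket $\{H_2,\cdot\}$ multiplies it by $\mi\cD$. For a source, $\cD$ or $-\cD$ leaves $\cL$, so $|\cD|\ge\gamma$. Its coefficient in $\chi$ is therefore $\gamma^{-1}\hat\beta(\cD/\gamma)=\mi/\cD$ times its coefficient in $Q^\flat$, as required.
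\end{proof}

\begin{proposition}\label{prop:nf}
Let $P_k\in\cP_k$, $3\le k\le\mr$, have norms at most $C'$. There are constants $c,C$, depending only on $\mr$ and $C'$, and smooth symplectic maps
\[
\phi_{(0)}:\mathbb B(c\gamma)\to\mathbb B(2c\gamma),\qquad\phi_{(1)}:\mathbb B(2c\gamma)\to E,
\]
with $\phi_{(1)}\circ\phi_{(0)}=\mathrm{id}$, such that the following hold.
\begin{itemize}
\item[(i)] $(H_2+\sum_kP_k)\circ\phi_{(1)}=H_2+\sum_kZ_k+\mathcal R$, where $Z_k\in\cP_k$, $Z_k^\flat=0$, and
\[
\|Z_k\|\le C\gamma^{3-k},\qquad\|\nabla\mathcal R(y)\|_s\le C\gamma^{2-\mr}\|y\|_s^\mr .
\]
\item[(ii)] $\|\phi_{(0)}(z)-z\|_s\le C\gamma^{-1}\|z\|_s^2$ and $\|\mathrm d\phi_{(0)}(z)\|_{s\to s}\le C$.
\item[(iii)] $\phi_{(0)}(z)=z$ if $z$ is supported on the modes of degree less than $\nu_*/\mr$.
\end{itemize}
\end{proposition}
\begin{proof}
\step{(1) Scaling.}
Replace the Hamiltonian $H(z)$ by $\gamma^{-3}H(\gamma z)$. This divides the frequencies by $\gamma$ and multiplies $P_k$ by $\gamma^{k-3}\le1$. The proof of Lemma \ref{lem:hom} applies to the new frequencies with $1$ in place of $\gamma$, and the asserted bounds scale correctly. So we may assume that $\gamma=1$.

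\step{(2) Induction.}
Suppose that, for some $3\le k\le\mr$, the Hamiltonian has been brought to the form $H_2+\sum_{l=3}^\mr Q_l+\mathcal R$ on a small ball. Here $Q_l\in\cP_l$, $\|Q_l\|\le C$, $Q_l^\flat=0$ for $l<k$, and $\|\nabla\mathcal R(z)\|_s\le C\|z\|_s^\mr$.

Let $\chi$ be given by Lemma \ref{lem:hom} for $Q_k$, and let $\Phi^t$ be its flow. On a smaller ball, this flow exists for $|t|\le1$ and satisfies $\|\Phi^t(z)-z\|_s\le C\|z\|_s^2$ and $\|\mathrm d\Phi^t\|_{s\to s}\le2$. We have
\[
H_2\circ\Phi^1=H_2-\int_0^1Q_k^\flat\circ\Phi^t\,\mathrm dt,\qquad\frac{\mathrm d}{\mathrm dt}\,Q\circ\Phi^t=\{Q,\chi\}\circ\Phi^t .
\]
Expand $Q_k^\flat\circ\Phi^t$ and the $Q_l\circ\Phi^1$ by Taylor's formula in time, putting in the integral remainder the first iterated bracket of degree larger than $\mr$. Each bracket with $\chi$ raises the degree by $k-2\ge1$. So the terms of degree less than $k$ are unchanged, and the term of degree $k$ becomes $Q_k-Q_k^\flat$. The other terms of degree at most $\mr$ are bounded by Lemma \ref{lem:bracket}.

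The new remainder consists of $\mathcal R\circ\Phi^1$ and of integrals of functions $Q\circ\Phi^t$, where $Q$ is a polynomial of bounded norm and degree larger than $\mr$. Since $\Phi^t$ is symplectic, for any function $Q$,
\[
\mi\nabla(Q\circ\Phi^t)=\big(\mathrm d\Phi^{-t}(\mi\nabla Q)\big)\circ\Phi^t .
\]
So the gradient of the new remainder is $O(\|z\|_s^\mr)$, which completes the step. Let $\phi_{(1)}$ be the composition of the $\mr-2$ maps $\Phi^1$, and $\phi_{(0)}$ the composition of the maps $\Phi^{-1}$ in reverse order. This gives (i) and (ii).

\step{(3) Fixed points.}
Each monomial of each $\chi$ has a factor of degree at least $\nu_*$. Being polygonal, it has a second factor of degree at least $\nu_*/\mr$. Both factors vanish at a point $z$ as in (iii), so $\nabla\chi(z)=0$ and $\Phi^t(z)=z$.
\end{proof}

\section{Dynamics of the high modes}\label{sec:high}

From now on we set
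\[
A=10rs,\qquad\mr=2A .
\]

\begin{proposition}\label{prop:dyn}
Assume \textup{(H1)--(H3)} and let $C'>0$. Let $L$ be large and $\eps$ small, uniformly in $m\in I$. Suppose that $\cL$ is $\eps^{1/4}$-closed at $m$ and lies between $L$ and $N$, where $L\le N\le\eps^{-1/(8rs)}$. If
\begin{equation}\label{eq:init}
\|z(0)\|_{12s}\le C'\eps,\qquad\|z(0)-\Pi_{L^{1/3}}z(0)\|_s\le\eps^A,
\end{equation}
then the solution of \eqref{eq:abs} exists on $[0,\eps^{-r}]$ and satisfies $\|z(t)\|_s\le C\eps^{1-1/(8r)}$ on this interval.
\end{proposition}
\begin{proof}
Put $T=\eps^{-r}$, $\Lambda=T^2$ and $\gamma=\eps^{1/4}$. Consider an interval $[0,T_1]\subset[0,T]$ on which the solution exists and satisfies $\|z(t)\|_s\le\eps^{3/4}$. We prove the asserted bound on this interval. That bound is less than $\frac12\eps^{3/4}$, so the proposition then follows by continuity.

\step{(1) The low modes.}
We have $c\|z\|_0^2\le H_2(z)\le C\|z\|_1^2$ and $|P(z)|\le C\|z\|_s^3\le C\eps^{9/4}$. Conservation of energy gives $\|z(t)\|_0\le C\eps$. By \eqref{eq:nnu} the low modes have degree at most $N$, so
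\begin{equation}\label{eq:low}
\|z^\lo(t)\|_s\le CN^s\eps\le C\eps^{1-1/(8r)}.
\end{equation}

\step{(2) Truncation.}
Let $\tilde z=\Pi_\Lambda z$. By (H3) with $S=12s$,
\begin{equation}\label{eq:tail}
\|z-\tilde z\|_s\le\Lambda^{-11s}\|z\|_{12s}\le CT^{-10s}=C\eps^A .
\end{equation}
Let $P_k$ be the restriction to $E$ of the homogeneous Taylor term of degree $k$ of $P$. By (H1) and (H2), $P_k\in\cP_k$ and $\|P_k\|\le C$. By (H1) and \eqref{eq:tail}, $\tilde z$ solves
\[
\mi\partial_t\tilde z=\nabla\Big(H_2+\sum_{k=3}^\mr P_k\Big)(\tilde z)+\tilde e(t),\qquad\|\tilde e\|_s\le C\eps^A+C\eps^{3\mr/4}\le C\eps^A .
\]

\step{(3) The new variables.}
Since $\eps^{3/4}<c\gamma$, we may set $y=\phi_{(0)}(\tilde z)$, with $\phi_{(0)}$ given by Proposition \ref{prop:nf}. Then
\begin{equation}\label{eq:near}
\|y-\tilde z\|_s\le C\eps^{5/4}.
\end{equation}
The map $\phi_{(0)}$ is symplectic and has a bounded differential. Writing $Z=\sum_kZ_k$, we therefore get
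\[
\mi\partial_ty=\Omega y+\nabla Z(y)+e(t),\qquad\|e\|_s\le C\eps^A+C\gamma^{2-\mr}\eps^{3\mr/4}\le C\eps^A .
\]
By \eqref{eq:nnu}, the high modes have degree at least $\nu_*=c\sqrt L$, and $L^{1/3}<\nu_*/\mr$ for $L$ large. So $\Pi_{L^{1/3}}z(0)$ has no high mode and is fixed by $\phi_{(0)}$. As $\phi_{(0)}$ is Lipschitz, \eqref{eq:init} shows that $w=y^\hi$ satisfies
\[
\|w(0)\|_0\le C\eps^A .
\]

\step{(4) The high modes.}
The polynomial $Z$ contains no source, so $Z-Z^\sharp$ has only the types $(0,0)$ and $(1,1)$. Like $H_2$, it is invariant under $w\mapsto e^{\mi\varphi}w$, and hence it commutes with $\|w\|_0^2$.

The map $w\mapsto\nabla Z^\sharp(y^\lo+w)$ and its differential vanish at $w=0$. By Lemma \ref{lem:hom} and Proposition \ref{prop:nf}, its second differential is bounded, on the segment from $0$ to $w$, by $C\sum_k\gamma^{3-k}\|y\|_s^{k-3}\le C$. Thus
\[
\|\nabla Z^\sharp(y)\|_s\le C\|w\|_s^2\le C\Lambda^{2s}\|w\|_0^2,
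\]
and consequently
\[
\frac{\mathrm d}{\mathrm dt}\|w\|_0^2\le C\|w\|_0\big(\Lambda^{2s}\|w\|_0^2+\eps^A\big).
\]
As long as $\|w\|_0\le\eps^{A-r-1}$, we have $\Lambda^{2s}\|w\|_0^2\le\eps^{2A-2r-2-4rs}\le\eps^A$, and therefore $\|w(t)\|_0\le C\eps^A(1+t)\le C\eps^{A-r}$. By continuity, the last bound holds on all of $[0,T_1]$. It follows that
\[
\|w\|_s\le C\Lambda^s\eps^{A-r}\le\eps^2 .
\]

\step{(5) Conclusion.}
Combining this with \eqref{eq:low}, \eqref{eq:tail} and \eqref{eq:near}, we obtain
\[
\|z\|_s\le\|z^\lo\|_s+\|w\|_s+\|y-\tilde z\|_s+\|z-\tilde z\|_s\le C\eps^{1-1/(8r)}.\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

The three equations are invariant under $\psi(t)\mapsto\overline{\psi(-t)}$ or $u(t)\mapsto u(-t)$. For \eqref{SP}, we first reduce to $k=0$ by the Galilean transformation $\psi\mapsto e^{-\mi(k\cdot x+|k|^2t)}\psi(t,x+2kt)$, which preserves both \eqref{eq:data} and \eqref{eq:concl}. It then suffices to consider $t\ge0$.

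For Gevrey data we choose
\begin{equation}\label{eq:param}
L=|\log\eps|^{6/\theta},\qquad\eta=\theta/12,\qquad N=\exp(L^\eta)=\exp\big(|\log\eps|^{1/2}\big).
\end{equation}
For $\eps$ small, we have $L\le N\le\eps^{-1/(8rs)}$ and $N^{-C_0}\ge\eps^{1/4}$. Since $L^{\theta/3}=|\log\eps|^2$, condition \eqref{eq:init} holds whenever $z(0)$ has size $O(\eps)$ in the Gevrey norm, even with $\sigma/2$ in place of $\sigma$.

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:anyd}}
Let $\rho=\|\psi(0)\|_0^2$. By \eqref{eq:data}, $|\sqrt\rho-\sqrt{\rho_0}|\le\eps$. So $m=2\kappa\rho$ lies in a fixed compact interval $I$ corresponding to admissible densities. The variables of Section \ref{sec:SP} satisfy $\|v(0)\|_{\mathcal G}\le\eps$ and $\|z(0)\|_{\mathcal G}\le C\eps$.

If $\kappa=1$ and $d\le2$, condition (A) holds. If $\kappa=-1$ and $d=1$, condition (A$'$) holds with $l_0=0$. In both cases $\cF=\emptyset$. For Theorem \ref{thm:anyd}, we exclude the finitely many rational $\rho_0$ with $2\kappa\rho_0\in\cF$. For any other $\rho_0$, we have $\operatorname{dist}(m,\cF)>1/L$ when $\eps$ is small.

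In all cases, Theorem \ref{thm:closed}(i) with the parameters \eqref{eq:param} provides the set $\cL$ required by Proposition \ref{prop:dyn}. Hence $\|z(t)\|_s\le C\eps^{1-1/(8r)}$ for $0\le t\le\eps^{-r}$. In particular the decomposition \eqref{eq:red} remains valid, $\psi$ exists on this interval, and
\[
\|\psi(t)-\sqrt{\rho_0}\,e^{\mi\varphi(t)}\|_s\le|\alpha-\sqrt{\rho_0}|+\|v\|_s\le\eps+C\|z\|_s\le\eps^{1-1/r}.
\]
When $\cF=\emptyset$, all the smallness conditions are uniform in $\rho_0\in\mathcal I$.\qed

\subsection{Proof of Theorem \ref{thm:sob}}
Apply Theorem \ref{thm:closed}(ii) at $m_0=2\kappa\rho_0$, with $L=\eps^{-\delta}$ and $\delta>0$ such that $\delta K\le1/(8rs)$ and $\delta KC_0\le1/5$. We obtain a set lying between $L$ and $N=L^K\le\eps^{-1/(8rs)}$ that is $\eps^{1/5}$-closed at $m_0$. The divisors are Lipschitz and $|m-m_0|\le C\eps$, so this set is $\eps^{1/4}$-closed at $m=2\kappa\|\psi(0)\|_0^2$. Condition \eqref{eq:init} follows from $\|z(0)\|_S\le C\eps$ as soon as $S\ge12s+3A/\delta$. We conclude as above.\qed

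\subsection{Proof of Theorem \ref{thm:kg}}
Use Section \ref{sec:KG}, with $I=\{m\}$. If $\mathsf m$ is irrational, then so is $m$, and $m\notin\cF$. For \eqref{B}, condition (A) holds on $\T^2$, and condition (A$'$) holds on $\mathbb S^d$ with $l_0=d-1$; in these cases $\cF=\emptyset$. So Theorem \ref{thm:closed}(i) and Proposition \ref{prop:dyn} apply with the parameters \eqref{eq:param}. Finally,
\[
\|u\|_{s-1}+\|\partial_tu\|_{s-1}\le C\|z\|_s .
\]
Since $r$ and $s$ are arbitrary, this loss of one derivative and the rescaling of time are harmless.\qed

\end{document}
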